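\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\en}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Sharp boundary layer estimates]{Sharp Boundary Layer Estimates in Stochastic Homogenization on Half-Spaces and Curved Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay of the Dirichlet boundary layer corrector $\theta^\eps$ for random elliptic operators satisfying a spectral gap inequality, in all dimensions $d\ge2$. On a half-space, $\eps\nabla\theta^\eps$ is at most of order $(\eps/\rho)^{d/2}$ at distance $\rho\ge\eps$ from the boundary. This removes the loss in the exponent and the restriction $d\ge3$ from a theorem of Bella, Fischer, Josien, and Raithel. On bounded $C^{2,\beta}$ domains we prove the bound $(\eps/\rho)^{d/2}+\eps$; on $C^{1,1}$ domains the second term acquires a factor $\log(2+1/\rho)$. Lower bounds show that neither term, nor the logarithm, can be improved. In particular, for $d\ge3$ the term of order $\eps$ is present on every bounded $C^{1,1}$ domain, for every symmetric medium with a nontrivial corrector.
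\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a$ be a stationary, uniformly elliptic random coefficient field with short-range correlations. On the whole space, the homogenization of $-\nabla\cdot a(\frac\cdot\eps)\nabla$ is understood at the optimal order \cite{GO,AKM,GNO2}. The basic objects are the correctors $\phi_i$, the sublinear solutions of $-\nabla\cdot a(e_i+\nabla\phi_i)=0$. On a domain $\OO$, the two-scale expansion built from the $\phi_i$ violates the Dirichlet condition. The defect is repaired by the \emph{boundary layer corrector}, which solves
\begin{equation}\label{theta}
-\nabla\cdot\big(a(\tfrac\cdot\eps)\nabla\theta_i^\eps\big)=0\quad\text{in }\OO,
\qquad
\theta_i^\eps=\phi_i(\tfrac\cdot\eps)\quad\text{on }\partial\OO .
\end{equation}
The size of $\eps\nabla\theta_i^\eps(x)$ measures how strongly the field at $x$ feels the boundary. In this paper we find its exact order.

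\medskip\noindent
\textbf{Oscillating Dirichlet data in periodic and random media.}
For periodic coefficients, half-space boundary layers converge rapidly to a constant, the \emph{tail}, if the normal is rational \cite{AA} or Diophantine \cite{GVM}. On uniformly convex domains the tails define effective boundary data; see \cite{GVM,AKMP,SZ} for rates of convergence and for the regularity of these data. Random boundary data for equations in nondivergence form are treated in \cite{FKS}.

For random operators in divergence form, half-space correctors were constructed by Fischer and Raithel \cite{FR}. The work closest to ours is that of Bella, Fischer, Josien, and Raithel \cite{BFJR}. Write $\rho=\dist(x,\partial\OO)$. Their main theorem states that, on a half-space and for $d\ge3$,
\begin{equation}\label{old}
|\eps\nabla\theta_i^\eps(x)|\le\CC_\delta(x)\,(1+\rho/\eps)^{-\frac d2+\delta}\qquad\text{for every }\delta>0,
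\end{equation}
where $\CC_\delta(x)$ has stretched exponential moments. They argue heuristically that $d/2$ is the best possible exponent. Their proof relies on stationarity along the boundary, and they leave curved domains to future work.

On bounded $C^{1,1}$ domains, the companion paper \cite{BFJR2} gives the exponent $1/3$. Wang and Xu \cite[Theorem~1.2]{WX} obtain the exponent $1$, with an extra factor $|\log\eps|^{1/2}$ if $d=2$. A further statement of \cite{WX} is discussed in Section~\ref{sec:thm3}.

\medskip\noindent
\textbf{Sharp estimates on boundary layers.}
Under the assumptions of \cite{BFJR}, we prove \eqref{old} with $\delta=0$ for all $d\ge2$. We then treat curved boundaries and show that on a bounded $C^{2,\beta}$ domain
\[
|\eps\nabla\theta_i^\eps(x)|\le\CC(x)\big((1+\rho/\eps)^{-\frac d2}+\eps\big).
\]
The first term is due to random fluctuations. The second is deterministic: the tail depends on the normal, and its variation along $\partial\OO$ creates a field of order $\eps$ in the interior. Such a field is predicted for cubes in the discussion of representative volumes in \cite{BFJR}. We prove that both terms are necessary.

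\medskip\noindent
\textbf{Notation.}
We write $\Hd=\{x\in\R^d:x_1>0\}$, denote the transpose of $a$ by $a^*$, and sum over repeated indices. The expectation is $\en{\cdot}$, and $\|Z\|_q=\en{|Z|^q}^{1/q}$. The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $d$, on the parameters in (A1)--(A4) below, and on $\OO$. For a random variable $Z$ and a number $A>0$ we write
\[
Z\preceq A\qquad\text{if}\qquad\|Z\|_q\le Cq^CA\quad\text{for all }q\ge1 .
\]
Equivalently, $|Z|/A$ has stretched exponential moments in the sense of \eqref{stretched}. Such bounds may be multiplied (by H\"older's inequality) and integrated (by Minkowski's inequality). For random fields they are meant at each fixed point, with uniform constants.

We fix a radial $\omega\in C_c^\infty(B_1)$ with $\omega\ge0$ and $\int\omega=1$, and set $\omega_r=r^{-d}\omega(\cdot/r)$ and $(v)_r=\omega_r*v$.

\section{Main results and strategy}

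\subsection{Setting}
We consider scalar equations in dimension $d\ge2$, under the assumptions of \cite{BFJR}. There are $\lambda>0$, $\alpha\in(0,1]$, and $K<\infty$ such that the following hold.
\begin{itemize}
\item[(A1)] Almost surely, $|a(x)\xi|\le|\xi|$ and $\xi\cdot a(x)\xi\ge\lambda|\xi|^2$ for all $x,\xi\in\R^d$.
\item[(A2)] For every $z\in\R^d$, the fields $a$ and $a(\cdot+z)$ have the same law.
\item[(A3)] Every random variable $Z=Z(a)$ satisfies the spectral gap inequality
\[
\en{(Z-\en Z)^2}\le K\en{\int_{\R^d}\Big(\int_{B_1(x)}\Big|\frac{\partial Z}{\partial a}\Big|\Big)^2dx}.
\]
The inner integral stands for the largest upper directional derivative of $Z$ along perturbations of $a$ that are bounded by $1$ and supported in $B_1(x)$.
\item[(A4)] $\big\langle\exp\big([a]_{C^{0,\alpha}(B_1)}^{1/K}/K\big)\big\rangle\le2$.
\end{itemize}
We may and do assume $\alpha\le\frac12$. For $d\ge3$ we take $\phi_i$ stationary with mean zero. For $d=2$ the additive constant in $\phi_i$ is arbitrary; it does not affect $\nabla\theta_i^\eps$. The homogenized matrix is $\bar a$.

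\medskip\noindent
\textbf{Example.}
Let $\xi$ be white noise, let $k\in C_c^\infty(B_1)$ be radial with $\int k=1$, and let $A:\R\to[\lambda,1]$ be smooth with $A'$ positive and bounded. The isotropic ensemble
\begin{equation}\label{example}
a=A(Y)\,\mathrm{Id},\qquad Y=k*\xi,
\end{equation}
satisfies (A1)--(A4); here (A3) follows from the Gaussian Poincar\'e inequality.

\subsection{Theorem \ref{thm1}: The sharp decay rate on the half-space}

\begin{theorem}\label{thm1}
Let $d\ge2$ and assume {\rm(A1)--(A4)}. For $\OO=\Hd$, problem \eqref{theta} almost surely has a unique solution with $\fint_{\Hd\cap B_r}|\nabla\theta_i^\eps|^2\to0$ as $r\to\infty$. It satisfies
\[
|\eps\nabla\theta_i^\eps(x)|\le\CC(x)\Big(1+\frac{x_1}\eps\Big)^{-\frac d2}\qquad\text{for all }x\in\Hd .
\]
The random field $\CC$ is stationary under shifts tangential to $\partial\Hd$, and
\begin{equation}\label{stretched}
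\en{\exp\big(\CC(x)^{1/C}/C\big)}\le2
\end{equation}
for all $x$, with $C=C(d,\lambda,\alpha,K)$.
\end{theorem}

\subsection{Theorem \ref{thm2}: The sharp decay rate on curved domains}

\begin{theorem}\label{thm2}
Let $d\ge2$, assume {\rm(A1)--(A4)}, and let $\OO$ be a bounded $C^{1,1}$ domain. For $0<\eps\le1$ and $x\in\OO$,
\begin{equation}\label{main}
|\eps\nabla\theta_i^\eps(x)|\le\CC(x)\bigg[\Big(1+\frac{\dist(x,\partial\OO)}\eps\Big)^{-\frac d2}+\eps\,\ell\big(\dist(x,\partial\OO)\big)\bigg],
\end{equation}
where $\CC$ satisfies \eqref{stretched} with $C=C(d,\lambda,\alpha,K,\OO)$, and
\[
\ell(s)=\begin{cases}
0&\text{if }d=2,\\
1&\text{if $d\ge3$ and $\OO$ is of class $C^{2,\beta}$ for some $\beta\in(0,1)$},\\
\log(2+1/s)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

We do not try to optimize the stochastic integrability in \eqref{stretched}.

\subsection{Theorem \ref{thm3}: Lower bounds}\label{sec:thm3}

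\begin{theorem}\label{thm3}
\begin{itemize}
\item[(i)] Let $d\ge2$ and let $a$ be given by \eqref{example}. Let $\OO$ be $\Hd$ or a bounded $C^{1,1}$ domain contained in $\Hd$. There are $c,C>0$, depending on the ensemble, such that
\[
\Big\langle\fint_{B_{t/2}(te_1)}|\eps\nabla\theta_i^\eps|^2\Big\rangle^{\frac12}\ge c\,(t/\eps)^{-\frac d2}
\]
whenever $t\ge C\eps$ and $B_{t/2}(te_1)\subset\OO$.
\item[(ii)] Let $d\ge3$, let $a=a^*$ satisfy {\rm(A1)--(A4)}, and suppose that the $\nabla\phi_i$ do not all vanish. Then every bounded $C^{1,1}$ domain $\OO$ contains a compact set $S$ with
\[
\liminf_{\eps\to0}\ \max_i\ \sup_{x\in S}\big|\en{\nabla\theta_i^\eps(x)}\big|>0 .
\]
\item[(iii)] Let $d\ge3$ and let $a$ be given by \eqref{example}. There is a bounded convex $C^{1,1}$ domain on which \eqref{main} fails for every continuous $\ell$ with $\ell(s)=o(\log(1/s))$ as $s\to0$.
\end{itemize}
\end{theorem}

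Theorem~1.3 in the arXiv version of \cite{WX} asserts, on smooth bounded domains in $d\ge3$, moment bounds of order $(\eps/\dist(x,\partial\OO))^{d/2-\delta}$ for $\eps\nabla\theta_i^\eps(x)$, with no term of order $\eps$. At a fixed distance from the boundary this is incompatible with part~(ii). We do not use that statement.

\subsection{Strategy}
As in \cite{BFJR}, we control $\nabla\theta_i^\eps$ through its spatial averages, and split these into fluctuation and expectation. The fluctuation is estimated by the spectral gap method of \cite{NS,GO}. We only use averages on a scale comparable to the distance to the boundary. A single absorption argument, similar to the one used for whole-space correctors in \cite{JO}, then replaces the iteration of \cite{BFJR} and loses nothing in the exponent.

The main difficulty is the expectation on a curved domain, where there is no tangential stationarity. We use the stationarity of the medium instead: in expectation, moving the point of observation is the same as translating the domain. Derivatives of expectations are therefore given by Hadamard's formula for domain variations. A translation tangential to the boundary at one point barely moves the boundary nearby. Hence expectations vary only on the macroscopic scale in tangential directions, and the rest is a problem with constant coefficients. This part of the proof uses the maximum principle.

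The results that we quote, and the resulting bounds on Green's functions, are collected in Appendix~\ref{app}.

\section{Arguments for Theorems \ref{thm1} and \ref{thm2}}

\subsection{Proof of the upper bounds}
We pass to microscopic variables. Put $L=1/\eps$ and $D=L\OO$, fix $i$, and set
\[
\theta=\theta^D:=\theta_i^\eps(\eps\,\cdot),\qquad\psi=\psi^D:=\phi_i-\theta^D .
\]
Thus $x_i+\psi$ is $a$-harmonic in $D$, and $\psi=0$ on $\partial D$. From now on $\rho$ is the signed distance to $\partial D$, positive in $D$. Since $|\{0<\rho<s\}\cap B_R(x)|\lesssim sR^{d-1}$, we have for all $x$ and $R$
\begin{equation}\label{layer}
\int_{D\cap B_R(x)}\rho^{-m}\lesssim_m R^{d-m}\quad(0\le m<1),\qquad
\int_{D\cap B_R(x)}(1+\rho)^{-m}\lesssim_m R^{d-1}\quad(m>1).
\end{equation}
By (A2), estimates proved for $D$ hold for all its translates with the same constants.

The proof rests on three propositions, in which $\OO$ is $\Hd$ or a bounded $C^{1,1}$ domain.

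\begin{proposition}[Suboptimal decay]\label{prop:apriori}
The boundary layer corrector exists and is unique. For $x,y\in\overline D$,
\begin{equation}\label{apriori}
\nabla\theta(x)\preceq(1+\rho(x))^{-\frac12},\qquad\nabla\psi(x)\preceq1,\qquad\nabla\psi(x)-\nabla\psi(y)\preceq|x-y|^\alpha .
\end{equation}
If $D=\Hd$, then $(a,\nabla\theta)$ is stationary under tangential shifts.
\end{proposition}

\begin{proposition}[Fluctuations]\label{prop:fluct}
For $x\in D$ and $1\le r\le\rho(x)/8$,
\begin{equation}\label{fluct}
(\nabla\theta)_r(x)-\en{(\nabla\theta)_r(x)}\preceq r^{-\frac d2}.
\end{equation}
If $D$ is bounded and $d\ge3$, then also
\begin{equation}\label{fluct0}
(\psi)_r(x)-\en{(\psi)_r(x)}\preceq r^{1-\frac d2}.
\end{equation}
\end{proposition}

\begin{proposition}[Expectation]\label{prop:mean}
For $x\in D$ and $1\le r\le\rho(x)/8$,
\begin{equation}\label{mean}
\big|\en{(\nabla\theta)_r(x)}\big|\lesssim r^{-\frac12}\sup_{y\in B_r(x)}\|\nabla\theta(y)\|_2+\kappa(r).
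\end{equation}
Here $\kappa=0$ if $D=\Hd$. If $D$ is bounded, then $\kappa(r)=r^{-1}$ for $d=2$ and $\kappa(r)=L^{-1}\ell(r/L)$ for $d\ge3$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $w(r)=r^{-d/2}+\kappa(r)$. This function is nonincreasing, and $w(r)\lesssim w(2r)$. It suffices to show $\nabla\theta\preceq w(1+\rho)$, since $\CC$ can then be defined as the quotient of the two sides of the asserted estimates.

Fix $q\ge4$ and $\eta>0$, and set
\[
N(x)=\bigg\|\Big(\fint_{B_{\rho(x)/8}(x)}|\nabla\theta|^2\Big)^{\frac12}\bigg\|_q,\qquad
\Lambda=\sup_{x\in D}\frac{N(x)}{w(1+\rho(x))+\eta}.
\]
By \eqref{apriori} we have $N\le Cq^C$, so $\Lambda<\infty$. Lemma~\ref{lem:lip} and H\"older's inequality give $\|\nabla\theta(y)\|_2\lesssim N(y)$, uniformly in $q$.

Let $x\in D$, $R=\rho(x)/8$, and $r=\delta R$ with $\delta\le\frac12$, and suppose $r\ge1$. We apply Caccioppoli's inequality to $\theta$, the bound $\|\theta-(\theta)_r\|_{L^2(B_{2R}(x))}\le r\|\nabla\theta\|_{L^2(B_{3R}(x))}$, and Poincar\'e's inequality to $(\theta)_r$. This yields
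\[
\Big(\fint_{B_R(x)}|\nabla\theta|^2\Big)^{\frac12}\lesssim\delta\Big(\fint_{B_{3R}(x)}|\nabla\theta|^2\Big)^{\frac12}+\Big(\fint_{B_{2R}(x)}|(\nabla\theta)_r|^2\Big)^{\frac12}.
\]
On $B_{3R}(x)$ we have $5R\le\rho\le11R$, so this ball is covered by $C(d)$ balls $B_{\rho(y)/8}(y)$ centered in it. Taking $\|\cdot\|_q$ and using \eqref{fluct} and \eqref{mean}, we get
\[
N(x)\le C_0\big(\delta+r^{-\frac12}\big)\Lambda\,\big(w(1+\rho(x))+\eta\big)+Cq^Cw(r),
\]
where $C_0\ge1$ is independent of $q$, $\delta$, and $\eta$.

Choose $\delta=1/(4C_0)$. If $r\ge(4C_0)^2$, the first prefactor is at most $\frac12$ and $w(r)\lesssim w(1+\rho(x))$. At all other points $\rho(x)\lesssim1$, and we use $N(x)\le Cq^C$. Hence $\Lambda\le\frac12\Lambda+Cq^C$. Letting $\eta\to0$ gives $N\le Cq^Cw(1+\rho)$, and Lemma~\ref{lem:lip} turns this into the pointwise bound.
\end{proof}

\subsection{Argument for Proposition \ref{prop:apriori}: A suboptimal decay estimate}\label{sec:apriori}
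Choose a Whitney-type family of balls $B^j=B_{r_j}(x^j)$ with bounded overlap, where $x^j\in\overline D$ and $r_j=(1+\rho(x^j))/4$. Choose nonnegative $\chi_j\in C_c^\infty(B^j)$ with $\sum_j\chi_j=1$ on $\overline D$ and $|\nabla\chi_j|\lesssim1/r_j$. Let $J=\{j:\rho(x^j)\ge1\}$; for $j\in J$ we have $r_j\le\rho(x^j)/2$. The function
\[
\tilde\phi=\phi_i-\sum_{j\in J}\chi_j\big(\phi_i-\phi_i(x^j)\big)
\]
equals $\phi_i$ on $\partial D$. By \eqref{corr},
\[
\nabla\tilde\phi=\sum_{j\notin J}\chi_j\nabla\phi_i-\sum_{j\in J}\big(\phi_i-\phi_i(x^j)\big)\nabla\chi_j\preceq(1+\rho)^{-\frac12}.
\]

Let $v_R$ be the finite energy solution of $-\nabla\cdot a\nabla v_R=\nabla\cdot(1_{B_R}a\nabla\tilde\phi)$ in $D$ with zero boundary values. Given $x\in\overline D$, put $s=(1+\rho(x))/4$. We treat the part of the right-hand side in $B_{2s}(x)$ by the energy estimate and the rest by \eqref{kernel}. With \eqref{layer},
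\[
\Big(\fint_{D\cap B_s(x)}|\nabla v_R|^2\Big)^{\frac12}\preceq s^{-\frac12}+\int_{D\setminus B_{2s}(x)}\frac{(1+\rho(y))^{-1/2}}{|x-y|^d}\,dy\lesssim s^{-\frac12}.
\]
Since the integral converges, $\nabla v_R$ converges as $R\to\infty$, locally in $L^2$ and in all moments. Then $\theta=\tilde\phi+\lim v_R$ solves the boundary value problem and obeys the same bound. Now \eqref{apriori} follows from Lemma~\ref{lem:lip} for $\theta$ where $\rho\ge1$, and from Schauder estimates on the unit scale for $x_i+\psi$.

If $D=\Hd$, then $\fint_{\Hd\cap B_r}|\nabla\theta|^2\preceq r^{-1/2}$. By the Borel--Cantelli lemma along dyadic radii, this average tends to zero almost surely. The difference of two solutions with this property vanishes by Lemma~\ref{lem:lip}. Tangential stationarity follows from uniqueness.\qed

\section{Argument for Proposition \ref{prop:fluct}: Fluctuations of spatial averages}

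\emph{Step 1: Bounded domains.}
Here $\psi$ depends smoothly on $a\in L^\infty(D)$. Let $e$ be a unit vector and $g=\omega_r(x-\cdot)e$, and let $h\in H^1_0(D)$ solve $-\nabla\cdot a^*\nabla h=\nabla\cdot g$. The first variation of $Z=\int g\cdot\nabla\psi$ is
\begin{equation}\label{variation}
\delta Z=-\int_D\nabla h\cdot a\nabla\delta\psi=\int_D\nabla h\cdot\delta a\,(e_i+\nabla\psi).
\end{equation}
We claim that
\begin{equation}\label{hbound}
\nabla h(y)\preceq(r+|x-y|)^{-d}.
\end{equation}
For $|x-y|\ge2r$ this follows from \eqref{kernel}. Otherwise write $g=g'+g''$ with $g'=(g-g(y))1_{B_r(y)}$. Since $|g'|\lesssim r^{-d-1}|\cdot-y|$, \eqref{kernel} bounds the contribution of $g'$ by $r^{-d}$. The field $g''$ is constant on $B_r(y)$, so the energy estimate and Lemma~\ref{lem:lip} give the same bound for its contribution.

By \eqref{variation}, \eqref{hbound}, and \eqref{apriori}, we have $\|\partial Z/\partial a\|_{L^2(\R^d)}\preceq r^{-d/2}$. Thus \eqref{SG} gives
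\begin{equation}\label{fluctpsi}
(\nabla\psi)_r(x)-\en{(\nabla\psi)_r(x)}\preceq r^{-\frac d2}.
\end{equation}
For \eqref{fluct0} we argue in the same way with $h=-\int\omega_r(x-p)G(p,\cdot)\,dp$. By \eqref{green} we have $\nabla h\preceq(r+|x-\cdot|)^{1-d}$, and for $d\ge3$ the $L^2$ norm of this bound is of order $r^{1-d/2}$.

\smallskip
\emph{Step 2: Passage to the limit.}
Fix a smooth bounded domain $\OO_0$ with $\Hd\cap B_1\subset\OO_0\subset\Hd$, and let $R\ge1$. The function $\psi^{R\OO_0}-\psi^\Hd=\theta^\Hd-\theta^{R\OO_0}$ is $a$-harmonic in $\Hd\cap B_R$ and vanishes on $\partial\Hd\cap B_R$. By \eqref{apriori}, \eqref{layer}, and Lemma~\ref{lem:lip},
\begin{equation}\label{approx}
\nabla\psi^{R\OO_0}-\nabla\psi^\Hd\preceq R^{-\frac14}\ \text{ on }\Hd\cap B_{R/2},\qquad
\nabla\psi^{B_R}-\nabla\phi_i\preceq R^{-\frac12}\ \text{ on }B_{R/2}.
\end{equation}
Letting $R\to\infty$ shows that \eqref{fluctpsi} also holds for $\psi^\Hd$ and for $\phi_i$. Since $\theta=\phi_i-\psi$, this proves \eqref{fluct}.\qed

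\section{Argument for Proposition \ref{prop:mean}: The expectation of spatial averages}

Throughout this section $x$ and $r$ in $g=\omega_r(x-\cdot)e$ are as in the proposition, and $e$ is a unit vector.

\subsection{The half-space and planar domains}
Let $E=\en{(a-\bar a)\nabla\theta}$. Let $\varphi$ be a smooth vector field with compact support in a ball $B\subset D$ of radius $s$. We use \eqref{commutator} with $(\phi^*,\sigma^*)$ normalized to vanish at the center of $B$. By \eqref{corr},
\begin{equation}\label{Ebound}
\Big|\int\varphi\cdot E\Big|\lesssim\mu(s)\,\sup_B\|\nabla\theta\|_2\int|\nabla\varphi| .
\end{equation}

\emph{The half-space.}
The fields $\en{\nabla\theta}$ and $\en{a\nabla\theta}$ depend only on $x_1$ and tend to zero as $x_1\to\infty$. The first is curl-free and the second is divergence-free. Therefore
\begin{equation}\label{zeroflux}
\en{\partial_j\theta}=0\quad(j\ge2),\qquad\en{e_1\cdot a\nabla\theta}=0 .
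\end{equation}
It follows that $\bar a_{11}\en{\partial_1\theta}=-e_1\cdot E$, and \eqref{Ebound} gives \eqref{mean} with $\kappa=0$.

\smallskip
\emph{Bounded domains in the plane.}
Let $\bar h\in H_0^1(D)$ solve $-\nabla\cdot\bar a^*\nabla\bar h=\nabla\cdot g$. The constant-coefficient version of \eqref{hbound} and interior regularity give
\[
|\nabla\bar h|+\min\{r,\rho\}\,|\nabla^2\bar h|\lesssim(r+|x-\cdot|)^{-2}.
\]
We have $\en{\nabla\theta}=-\nabla\en\psi$ with $\en\psi\in H_0^1(D)$, and $\en{a\nabla\theta}$ is divergence-free. Hence
\[
\int g\cdot\en{\nabla\theta}=\int_D\nabla\bar h\cdot E=\sum_j\int_D\chi_j\nabla\bar h\cdot E,
\]
with the partition of unity of Section~\ref{sec:apriori}. For $j\in J$ we apply \eqref{Ebound} and \eqref{apriori}; for $j\notin J$ we use $|E|\lesssim1$. By \eqref{layer},
\[
\Big|\int g\cdot\en{\nabla\theta}\Big|\lesssim\int_D\Big(\frac1r+\frac1{1+\rho(y)}\Big)\frac{(1+\rho(y))^{-3/8}}{(r+|x-y|)^2}\,dy\lesssim\frac1r .
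\]

\subsection{Translating the domain}
For the rest of this section $d\ge3$ and $D$ is bounded. We may assume that $L$ is large, since otherwise \eqref{mean} follows from \eqref{apriori}.

Let $\Psi_j$ be the $a$-harmonic function in $D$ with boundary values $\partial_j\psi$, and let $\Psi=(\Psi_1,\dots,\Psi_d)$. From \eqref{poisson}, \eqref{corr}, and \eqref{apriori} we get
\begin{equation}\label{basic}
\theta\preceq1,\qquad\psi\preceq\min\{1,\rho\},\qquad\Psi\preceq1,\qquad\Psi-\nabla\psi\preceq\min\{1,\rho^\alpha\}.
\end{equation}
We will see that $\Psi$ is the derivative of $\psi$ with respect to translations of $D$. We begin with a stability estimate.

\begin{lemma}\label{lem:compare}
Let $D'$ be a translate of $D$, with associated $\rho'$, $\psi'$, $\Psi'$, and let $\Gamma=\partial(D\cap D')$. Suppose that for some $\eta\in(0,1]$ and some $x_0$ with $|\rho(x_0)|\le1$,
\[
|\rho(y)-\rho'(y)|\le\delta(y):=\eta(1+|y-x_0|)\qquad\text{for all }y\in\R^d .
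\]
\begin{itemize}
\item[(a)] Let $v$ be $a$- or $a^*$-harmonic in $D\cap D'$ and continuous up to $\Gamma$, and let $0\le m\le\frac12$. If $v\preceq\delta^m$ on $\Gamma$, then $v\preceq\delta^m$ in $D\cap D'$.
\item[(b)] On $\overline{D\cap D'}$ we have $\nabla\psi-\nabla\psi'\preceq\delta^{\alpha/4}$ and $\Psi-\Psi'\preceq\delta^{\alpha/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$, $P'$ be the Poisson kernels of $D$, $D'$. By the maximum principle,
\[
|v(p)|\le\int_{\Gamma\cap\partial D}P(p,\cdot)|v|\,dS+\int_{\Gamma\cap\partial D'}P'(p,\cdot)|v|\,dS .
\]
We have $\delta(y)^m\le\delta(p)^m+(\eta|p-y|)^m$, and both $\eta\rho(p)$ and $\eta\rho'(p)$ are at most $2\delta(p)$. The claim follows from \eqref{poisson}.

(b) On $\Gamma$ both $\rho$ and $\rho'$ lie in $[0,\delta]$. By \eqref{basic} and (a), the $a$-harmonic function $v=\psi-\psi'$ satisfies $v\preceq\delta^{1/2}$ in $D\cap D'$.

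Let $y\in\overline{D\cap D'}$. In view of \eqref{apriori}, we may assume that $s:=\delta(y)^{1/4}$ is small. Pick $y'$ with $|y'-y|\le s$ and $\rho(y')\ge s$. On $B_{2s}(y)$ we have $\delta\le3s^4$, so $B_{s/2}(y')\subset D\cap D'$. Then $\nabla v(y')\preceq s$ by \eqref{interior}, and $\nabla v(y)-\nabla v(y')\preceq s^\alpha$ by \eqref{apriori}. This proves the first bound. Together with \eqref{basic}, it gives the second bound on $\Gamma$, and (a) extends it to $D\cap D'$.
\end{proof}

\begin{lemma}\label{lem:hadamard}
For $|z|\le1$,
\begin{equation}\label{hadamard}
\psi^{D-z}-\psi^D-z\cdot\Psi\preceq|z|^{1+\frac\alpha4}\qquad\text{in }D\cap(D-z).
\end{equation}
Moreover, with $\gamma=\alpha/48$,
\begin{equation}\label{Psidecay}
|\Psi|+\rho|\nabla\Psi|\preceq(1+\rho)^{-\gamma}\qquad\text{in }D.
\end{equation}
\end{lemma}

\begin{proof}
Let $D'=D-z$ and $y\in\Gamma$. Lemma~\ref{lem:compare} applies with $\eta=|z|$ and $x_0=y$. Together with \eqref{basic}, it shows that $\nabla\psi(y)$, $\nabla\psi'(y)$, and $\Psi(y)$ differ by terms $\preceq|z|^{\alpha/4}$. The boundary conditions give
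\[
(\psi'-\psi)(y)=\begin{cases}\psi(y+z)-\psi(y)&\text{if }y\in\partial D',\\ \psi'(y)-\psi'(y-z)&\text{if }y\in\partial D.\end{cases}
\]
We integrate the gradient along a curve of length $\lesssim|z|$ in $\overline D$, respectively $\overline{D'}$, and use the H\"older bound in \eqref{apriori}. This proves \eqref{hadamard} on $\Gamma$. Lemma~\ref{lem:compare}(a) with $m=0$ extends it to $D\cap D'$.

For \eqref{Psidecay}, by \eqref{basic} and \eqref{interior} it suffices to bound $\Psi(p)$ when $t=\rho(p)$ is large. Let $s=t^{1/3}$ and $v=\psi^{D-z}-\psi^D=\theta^D-\theta^{D-z}$. By \eqref{apriori} and \eqref{fluct0},
\[
v(p)-(v)_s(p)\preceq st^{-\frac12}=t^{-\frac16},\qquad(v)_s(p)-\en{(v)_s(p)}\preceq s^{1-\frac d2}\le t^{-\frac16}.
\]
By stationarity, $\en v=\en\psi(\cdot+z)-\en\psi$. As $\nabla\en\psi=-\en{\nabla\theta}$, this is $O(t^{-1/2})$ on $B_s(p)$. Hence $v(p)\preceq t^{-1/6}$. Taking $z=t^{-1/12}e_j$ in \eqref{hadamard} gives $\Psi_j(p)\preceq t^{-1/12}+t^{-\alpha/48}$.
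\end{proof}

We now introduce the deterministic fields
\[
\bar\theta=\en\theta,\qquad F_{kl}=\en{e_l\cdot X_k\nabla\theta},\qquad\text{where }X_k=\phi_k^*a+\sigma_k^*
\]
is stationary. By \eqref{commutator}, $e_k\cdot\en{a\nabla\theta}=\partial_l(\bar a_{kl}\bar\theta-F_{kl})$. Therefore
\begin{equation}\label{meaneq}
\partial_k\partial_l\big(\bar a_{kl}\bar\theta-F_{kl}\big)=0\qquad\text{in }D.
\end{equation}
By stationarity, $\bar\theta(p+z)=\langle\theta^{D-z}(p)\rangle$ and $F_{kl}(p+z)=\langle e_l\cdot X_k(p)\nabla\theta^{D-z}(p)\rangle$. So \eqref{hadamard} and \eqref{interior} show that $\bar\theta,F\in C^1(D)$, with
\begin{equation}\label{derivatives}
\partial_j\bar\theta=-\en{\Psi_j},\qquad\partial_jF_{kl}=-\en{e_l\cdot X_k\nabla\Psi_j}.
\end{equation}
By \eqref{apriori}, \eqref{basic}, and \eqref{Psidecay},
\begin{equation}\label{Fbound}
|\bar\theta|\lesssim1,\qquad|F|\lesssim\|\nabla\theta\|_2\lesssim(1+\rho)^{-\frac12},\qquad|\nabla F|\lesssim\rho^{-1-\gamma}.
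\end{equation}

\subsection{Tangential regularity of expectations}
Fix $c_0=c_0(\OO)>0$ small and a bounded Lipschitz vector field $n_0$ on $\R^d$ such that $n=n_0(\cdot/L)$ equals $\nabla\rho$ on $\{|\rho|\le2c_0L\}$. If $\OO$ is $C^{2,\beta}$, we take $n_0\in C^{1,\beta}(\R^d)$. Let $\Pi=\mathrm{Id}-n\otimes n$ and $\Sigma=\{\rho=1\}$.

\begin{lemma}\label{lem:tangential}
On $\{1\le\rho\le c_0L\}$,
\begin{equation}\label{tangential}
|\Pi\nabla\bar\theta|\lesssim L^{-1}\rho^{1-\gamma},\qquad|\Pi\nabla F|\lesssim L^{-1}\rho^{-\gamma}.
\end{equation}
If $\OO$ is $C^{2,\beta}$, there is $\gamma'\in(0,\beta]$ such that for $x^1,x^2\in\Sigma$,
\begin{equation}\label{holder}
\big|\Pi\nabla(\bar\theta,F)(x^1)-\Pi\nabla(\bar\theta,F)(x^2)\big|\lesssim L^{-1}\big(|x^1-x^2|/L\big)^{\gamma'}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A representation formula.}
Let $t=\rho(x_0)\in[1,c_0L]$, and let $\tau\perp n(x_0)$ with $|\tau|\le1$. The vector field $\zeta=(\tau\cdot n)n$ satisfies $\zeta(x_0)=0$ and $|\nabla\zeta|\lesssim1/L$. On $\partial D$ the vector $\Psi=\nabla\psi$ is normal, so $\tau\cdot\Psi-\zeta\cdot\Psi$ vanishes there. In $D$,
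\[
-\nabla\cdot a\nabla(\tau\cdot\Psi-\zeta\cdot\Psi)=\nabla\cdot(\Psi_ka\nabla\zeta_k)+\nabla\zeta_k\cdot a\nabla\Psi_k .
\]
Hence, for $p\in D$,
\begin{equation}\label{rep}
\tau\cdot\Psi(p)=\zeta(p)\cdot\Psi(p)+\int_D\nabla\zeta_k\cdot\big(G(p,\cdot)\,a\nabla\Psi_k-\Psi_k\,a^*\nabla G(p,\cdot)\big).
\end{equation}
Since $\Psi$ need not lie in $H^1(D)$, this requires a comment. The integral represents the difference between the $a$-harmonic extension of $\zeta\cdot\Psi|_{\partial D}$ and $\zeta\cdot\Psi$. This is clear if the boundary values of $\Psi$ are replaced by smooth ones. It persists under uniform limits of the boundary values, because for fixed $a$ and $p$ we have $\rho|\nabla\Psi|\le C\sup|\Psi|$, and $G(p,\cdot)\le C\rho$ near $\partial D$.

\smallskip
\emph{Step 2: Proof of \eqref{tangential}.}
Let $p\in B_{t/2}(x_0)$. By \eqref{green} and \eqref{Psidecay}, the integrand in \eqref{rep} is $\preceq L^{-1}I$, where
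\[
I(y)=(1+\rho(y))^{-\gamma}\min\big\{|y-p|^{1-d},\,t|y-p|^{-d}\big\}.
\]
Summing \eqref{layer} over dyadic annuli gives $\int_DI\lesssim t^{1-\gamma}$. Also $|\zeta(p)|\lesssim t/L$. Thus $\tau\cdot\Psi\preceq L^{-1}t^{1-\gamma}$ on $B_{t/2}(x_0)$, and \eqref{interior} gives $\nabla(\tau\cdot\Psi)(x_0)\preceq L^{-1}t^{-\gamma}$. Now \eqref{tangential} follows from \eqref{derivatives}.

\smallskip
\emph{Step 3: Proof of \eqref{holder}.}
By \eqref{tangential} we may assume that $\eta=|x^1-x^2|/L$ is small. For $m=1,2$, let $D^m=D-x^m$, with associated $\rho^m$, $\Psi^m$, $G^m$. For a unit vector $e$ set
\[
\tau^m=\Pi(x^m)e,\qquad\zeta^m=\big(\tau^m\cdot n(x^m+\cdot)\big)\,n(x^m+\cdot).
\]
By stationarity, \eqref{derivatives}, and \eqref{interior}, it suffices to show
\begin{equation}\label{goal}
L\big(\tau^1\cdot\Psi^1-\tau^2\cdot\Psi^2\big)(p)\preceq\eta^{\gamma'}\qquad\text{for }p\in B_{1/2}.
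\end{equation}

We have $|\rho^1(y)-\rho^2(y)|\lesssim\eta|y|$ for all $y$. For $|y|\le c_0L$ this holds because $\rho^1(0)=\rho^2(0)$ and $|\nabla\rho^1-\nabla\rho^2|\lesssim\eta$ on that ball. For $|y|\ge c_0L$ it holds because $|\rho^1-\rho^2|\le\eta L$. So Lemma~\ref{lem:compare} applies to $D^1$ and $D^2$ with $\delta(y)=C\eta(1+|y|)$.

The function $G^1(p,\cdot)-G^2(p,\cdot)$ is $a^*$-harmonic in $D^1\cap D^2$. On the boundary of this set we have $|\cdot-p|\ge\frac12$, so the function is $\preceq\min\{1,\delta\}$ there by \eqref{green}. Therefore
\begin{equation}\label{close}
|G^1(p,\cdot)-G^2(p,\cdot)|+|\Psi^1-\Psi^2|\preceq\delta^{\alpha/4}\qquad\text{in }D^1\cap D^2 .
\end{equation}
Moreover, $\zeta^m(0)=0$ and $L|\nabla\zeta^1-\nabla\zeta^2|\lesssim\eta^\beta$.

We now compare \eqref{rep}, multiplied by $L$, for $D^1$ and $D^2$. The first terms on the right differ by $\preceq\eta^\beta+\eta^{\alpha/4}$. For the integrals, put
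\[
R=\eta^{-\frac{\alpha}{16(d+1)}},\qquad U=\{y:\ |y|\le R,\ |y-p|\ge1/R,\ \rho^1(y)\ge2/R\}.
\]
On $\overline{B_R}$ we have $|\rho^1-\rho^2|\le1/R$. Hence $\rho^2\ge1/R$ on $U$, and
\[
D^m\setminus U\subset\{|y|>R\}\cup B_{1/R}(p)\cup\{\rho^m<3/R\}.
\]
By the bound of Step 2 with $t=1$, the integrals over $D^m\setminus U$ are $\preceq R^{-\gamma}$.

On $U$, the functions $G^m(p,\cdot)$, $\Psi^m$ and their gradients are $\preceq R^d$. By \eqref{close} and \eqref{interior}, their differences for $m=1,2$ are $\preceq R^2\eta^{\alpha/4}$. Since $|U|\lesssim R^d$, the integrals over $U$ differ by
\[
\preceq\eta^\beta+R^{2d+2}\eta^{\alpha/4}=\eta^\beta+\eta^{\alpha/8}.
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Conclusion for curved domains}
We first remove from $F$ the one component that \eqref{meaneq} differentiates twice in the normal direction. Let $\chi$ be smooth with $\chi=1$ on $[0,c_0/2]$ and $\chi=0$ on $[c_0,\infty)$. Set
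\[
f=\chi(\rho/L)\,\frac{n\cdot Fn}{n\cdot\bar an},\qquad W=\bar\theta-f,\qquad M=F-f\bar a,
\]
\[
T=M-(Mn)\otimes n+n\otimes(Mn),\qquad V_k=\partial_lT_{kl}.
\]
Since $T-M$ is skew-symmetric, \eqref{meaneq} becomes
\begin{equation}\label{Weq}
\nabla\cdot\bar a\nabla W=\nabla\cdot V\qquad\text{in }D_1:=\{\rho>1\}.
\end{equation}
Where $\rho<c_0L/2$ we have $Tn=(n\cdot Mn)n=0$. So $T=T\Pi$ there, and
\[
V_k=\Pi_{jl}\partial_lT_{kj}+T_{kj}\partial_l\Pi_{jl}
\]
contains only tangential derivatives of $F$. Thus $|V|\lesssim|\Pi\nabla F|+|F|/L$ in this region. Elsewhere we use $|V|\lesssim|\nabla F|+|F|/L$. By \eqref{Fbound} and \eqref{tangential},
\begin{equation}\label{Vbound}
|V|\lesssim L^{-1}\rho^{-\gamma}\qquad\text{in }D_1 .
\end{equation}

The domains $L^{-1}D_1$ are of class $C^{1,1}$, respectively $C^{2,\beta}$, uniformly in $L$. On $\Sigma=\partial D_1$ we have $|W|+L|\Pi\nabla W|\lesssim1$. So $W|_\Sigma$ has an extension $W_0$ to $D_1$ with $|\nabla W_0|\lesssim1/L$. If $\OO$ is $C^{2,\beta}$, then \eqref{holder} shows that $W(L\,\cdot)$ is bounded in $C^{1,\gamma'}(L^{-1}\Sigma)$. By Schauder theory we may then take $W_0$ to be $\bar a$-harmonic.

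Let $\bar h\in H^1_0(D_1)$ solve $-\nabla\cdot\bar a^*\nabla\bar h=\nabla\cdot g$. As in \eqref{hbound}, $|\nabla\bar h|\lesssim(r+|x-\cdot|)^{-d}$. By \eqref{Weq},
\[
\int g\cdot\nabla\bar\theta=-\int f\,\nabla\cdot g+\int g\cdot\nabla W_0-\int_{D_1}\nabla\bar h\cdot V+\int_{D_1}\nabla\bar h\cdot\bar a\nabla W_0 .
\]
The first term is $\lesssim r^{-1}\sup_{B_r(x)}\|\nabla\theta\|_2$ by \eqref{Fbound}. The second is $\lesssim1/L$, and so is the third, by \eqref{Vbound} and \eqref{layer}. The last term vanishes if $\OO$ is $C^{2,\beta}$, and is $\lesssim L^{-1}\log(2+L/r)$ in general. This proves \eqref{mean}.\qed

\section{Argument for Theorem \ref{thm3}: Optimality}

In this section constants may depend on the ensemble.

\subsection{The exponent \texorpdfstring{$d/2$}{d/2}}
The idea is that $\phi_i$ depends on the coefficients outside $\Hd$, while $\psi$ does not. We work in microscopic variables. Let $g_0=\omega_{1/2}(\cdot-e_1)e_1$ and $g=t^{-d}g_0(\cdot/t)$. For $\varphi\in C_c^\infty(\{y_1<0\})$ to be chosen, put
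\[
N=\int\varphi(y/t)\,\xi(dy),\qquad\text{so that}\quad\|N\|_2\lesssim t^{d/2}.
\]
For large $t$, the centered variable $N$ is independent of $a|_\Hd$. It is therefore independent of $\nabla\psi$; for $D=\Hd$ we use \eqref{approx} here.

Let $h$ and $\bar h$ be the finite energy solutions on $\R^d$ of $-\nabla\cdot a\nabla h=\nabla\cdot g=-\nabla\cdot\bar a\nabla\bar h$. Then
\begin{equation}\label{ibp}
\Big\langle N\int g\cdot\nabla\theta\Big\rangle=\Big\langle N\int g\cdot\nabla\phi_i\Big\rangle=\Big\langle\int\big(k*\varphi(\tfrac\cdot t)\big)A'(Y)\,\nabla h\cdot(e_i+\nabla\phi_i)\Big\rangle .
\end{equation}
For the second equality, apply Gaussian integration by parts and \eqref{variation} to $\psi^{B_R}$ in place of $\phi_i$. Then let $R\to\infty$, using \eqref{approx} and the convergence in energy of the Dirichlet solutions on $B_R$ to $h$.

We have $\nabla\bar h=t^{-d}\nabla\bar h_0(\cdot/t)$, where $\bar h_0$ corresponds to $g_0$, and $|\nabla^2\bar h|\lesssim(t+|\cdot|)^{-d-1}$. By \eqref{twoscale} with $\chi=1$, the energy estimate, and \eqref{corr},
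\[
\Big\langle\int\big|\nabla h-\partial_j\bar h\,(e_j+\nabla\phi_j)\big|^2\Big\rangle^{\frac12}\lesssim\mu(t)\,t^{-1-\frac d2}.
\]
So as $t\to\infty$, \eqref{ibp} converges to
\[
\int\varphi\;v\cdot\nabla\bar h_0,\qquad\text{where }v_j=\en{A'(Y)(e_j+\nabla\phi_j)\cdot(e_i+\nabla\phi_i)}.
\]
Here $v\ne0$ because $v_i>0$. By isotropy $\bar a$ is scalar, so outside $B_{1/2}(e_1)$ we may take $\bar h_0$ to be a nonzero multiple of $(y_1-1)|y-e_1|^{-d}$. This function is analytic and decays at infinity, so $v\cdot\nabla\bar h_0$ cannot vanish on all of $\{y_1<0\}$. Choose $\varphi$ such that the limit is nonzero.

The Cauchy--Schwarz inequality now gives $\|\int g\cdot\nabla\theta\|_2\gtrsim t^{-d/2}$ for large $t$, which implies (i). The argument also shows that $\nabla\phi_i\not\equiv0$ for the ensemble \eqref{example}.\qed

\subsection{The term of order \texorpdfstring{$\eps$}{epsilon} and the logarithm}
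Let $d\ge3$. Our assumptions are invariant under rotations, so Theorem~\ref{thm1} holds on $\Hd_\nu=\{x\cdot\nu>0\}$, uniformly in the unit vector $\nu$. Since $d/2>1$, we have $\theta_i^{\Hd_\nu}\preceq1$, and there is a random variable $\theta_i^\infty(\nu)$ with
\begin{equation}\label{tail}
\theta_i^{\Hd_\nu}-\theta_i^\infty(\nu)\preceq t^{-\frac12}\qquad\text{on }B_{t/2}(t\nu),\quad t\ge1 .
\end{equation}
Define $b(\nu)\in\R^d$ by $b_i(\nu)=\en{\theta_i^\infty(\nu)}$.

\begin{lemma}\label{lem:tails}
\begin{itemize}
\item[(a)] If $a=a^*$ and the $\nabla\phi_i$ do not all vanish, then $b(\nu)\ne b(-\nu)$ for some $\nu$.
\item[(b)] Let $\OO$ be a bounded $C^{1,1}$ domain, and let $x_0\in\partial\OO$ be such that $\OO\subset x_0+\Hd_\nu$. Then for $0<s\le c(\OO)$,
\[
\limsup_{\eps\to0}\big|\en{\theta_i^\eps(x_0+s\nu)}-b_i(\nu)\big|\lesssim s\log(2+1/s).
\]
\end{itemize}
\end{lemma}

\begin{proof}
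(a) First let $\nu=e_1$. Put $\theta^\pm=\theta_1^{\Hd_{\pm e_1}}$, $Q=a(e_1+\nabla\phi_1)$, and
\[
\mathcal E^\pm=\int_0^\infty\en{\nabla\theta^\pm\cdot a\nabla\theta^\pm}(\pm te_1)\,dt .
\]
The functions $\theta^\pm$ are tangentially stationary. Integrating $\partial_1\en{\theta^\pm e_1\cdot a\nabla\theta^\pm}=\en{\nabla\theta^\pm\cdot a\nabla\theta^\pm}$ gives $\en{\phi_1e_1\cdot a\nabla\theta^\pm}(0)=\mp\mathcal E^\pm$. By the symmetry of $a$,
\[
\nabla\cdot\big(\theta^\pm Q-\phi_1a\nabla\theta^\pm\big)=e_1\cdot a\nabla\theta^\pm,
\]
and the right-hand side has mean zero by \eqref{zeroflux}. So $e_1\cdot\en{\theta^\pm Q-\phi_1a\nabla\theta^\pm}$ is constant in space.

At the boundary this constant is $\en{\phi_1Q_1}\pm\mathcal E^\pm$. To evaluate it at infinity, we average over $B_{t/2}(\pm te_1)$. The average of $Q-\bar ae_1=\nabla\cdot\sigma_1$ is $\preceq1/t$, so by \eqref{tail} the constant equals $\bar a_{11}b_1(\pm e_1)$. Hence
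\[
\bar a_{11}\big(b_1(e_1)-b_1(-e_1)\big)=\mathcal E^++\mathcal E^- .
\]
If this vanishes, then $\phi_1$ is constant on $\partial\Hd$. By stationarity, $\nabla\phi_1$ is then parallel to $e_1$ everywhere.

By rotation, $b(\nu)=b(-\nu)$ thus implies that $\nu_i\nabla\phi_i$ is parallel to $\nu$. If this holds for all $\nu$, then $\nabla\phi_i=u\,e_i$ for a scalar field $u$ independent of $i$. So $u$ is a function of $x_i$ alone for each $i$, and is therefore constant in space. Since $\phi_i\preceq1$, it follows that $u=0$, contrary to the assumption.

(b) By stationarity we may take $x_0=0$. On $\partial D$ we have $0\le y\cdot\nu\lesssim|y|^2/L$, and therefore
\[
\theta^D-\theta^{\Hd_\nu}=\psi^{\Hd_\nu}\preceq\min\{1,|y|^2/L\}\le|y|^{\frac12}L^{-\frac14}.
\]
By \eqref{poisson}, $(\theta^D-\theta^{\Hd_\nu})(t\nu)\preceq t^{1/2}L^{-1/4}$. With $t=L^{1/4}$ and \eqref{tail}, we get $\langle\theta^D(t\nu)\rangle\to b_i(\nu)$ as $L\to\infty$. Integrating the bound of Theorem~\ref{thm2} from $t\nu$ to $sL\nu$ proves the claim.
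\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Choose $\nu$ and $i$ with $b_i(\nu)\ne b_i(-\nu)$. Let $x^+$ minimize and $x^-$ maximize $x\cdot\nu$ over $\overline\OO$. By Lemma~\ref{lem:tails}(b), for a fixed small $s$,
\[
\liminf_{\eps\to0}\big|\en{\theta_i^\eps(x^++s\nu)}-\en{\theta_i^\eps(x^--s\nu)}\big|>0 .
\]
Take for $S$ a polygonal path in $\OO$ joining these two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(iii)]
By isotropy, $b$ commutes with orthogonal maps. Hence $b(\nu)=b_0\nu$, and $b_0\ne0$ by Lemma~\ref{lem:tails}(a). Let $\OO$ be the set of points at distance less than $1$ from the segment $[-e_1,e_1]$, and let $\nu(y)$ be its inner normal. This domain is convex and $C^{1,1}$.

By \eqref{basic} and Theorem~\ref{thm2}, the functions $\en{\theta_1^\eps}$ are uniformly bounded and locally uniformly Lipschitz in $\OO$. Let $\Theta$ be a limit along a sequence $\eps\to0$. It is harmonic, by \eqref{meaneq} and \eqref{Fbound}. By Lemma~\ref{lem:tails}(b), it is continuous on $\overline\OO$ with boundary values $b_0\nu_1$.

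Now $\nu_1=0$ on the cylindrical part of $\partial\OO$, and $\nu_1(y)=1-y_1$ on the cap $\{y_1>1\}$. Let $x_0=e_1+e_2$, so that $\Theta(x_0)=0$. The classical Poisson kernel of a bounded $C^{1,1}$ domain is comparable to $\dist(x,\partial\OO)|x-y|^{-d}$. So for small $s$,
\[
|\Theta(x_0-se_2)|\ge c\int_{\partial\OO\cap\{y_1>1\}}\frac{s\,(y_1-1)}{(s+|y-x_0|)^d}\,dS-Cs\gtrsim s\log(1/s).
\]
If \eqref{main} held with $\ell(s)=o(\log(1/s))$, letting $\eps\to0$ would give $|\nabla\Theta|\lesssim\ell(\dist(\cdot,\partial\OO))$. Then $\Theta(x_0-se_2)=o(s\log(1/s))$, a contradiction.
\end{proof}

\appendix
\section{Corrector estimates and regularity of random elliptic operators}\label{app}

We assume (A1)--(A4). Everything below also holds for $a^*$, whose correctors we denote by $(\phi^*,\sigma^*)$. The constants in Schauder estimates on the unit scale are polynomial in the local H\"older norm of $a$, and hence are $\preceq1$.

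\subsection{Quoted results}
There are correctors $\phi_i$ and skew-symmetric matrix fields $\sigma_i$, with stationary gradients of mean zero, such that $a(e_i+\nabla\phi_i)=\bar ae_i+\nabla\cdot\sigma_i$ \cite{GNO}. Set $\mu(r)=1$ for $d\ge3$ and $\mu(r)=(1+r)^{1/8}$ for $d=2$. Then
\begin{equation}\label{corr}
\nabla\phi\preceq1,\qquad(\phi,\sigma)(x)-(\phi,\sigma)(y)\preceq\mu(|x-y|),\qquad(\phi,\sigma)\preceq1\ \text{ if }d\ge3,
\end{equation}
where for $d\ge3$ the pair $(\phi,\sigma)$ is taken stationary with mean zero. For local averages these bounds are proved in \cite{GNO2} under a logarithmic Sobolev inequality and in \cite{FN,BK} under a spectral gap inequality, with only logarithmic growth for $d=2$. The pointwise form follows by Schauder theory; see also \cite[Appendix~A]{BFJR}.

The spectral gap inequality extends to $q$-th moments with a constant of order $q$ \cite{DG}. For Fr\'echet differentiable $Z$ this gives
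\begin{equation}\label{SG}
\|\partial Z/\partial a\|_{L^2(\R^d)}\preceq A\quad\Longrightarrow\quad Z-\en Z\preceq A .
\end{equation}

We also use two algebraic identities, valid for any choice of the additive constants in the correctors; see \cite[Section~2.1]{JO} and \cite{GNO}. If $v$ is $a$-harmonic, then
\begin{equation}\label{commutator}
e_k\cdot(a-\bar a)\nabla v=-\nabla\cdot\big((\phi_k^*a+\sigma_k^*)\nabla v\big).
\end{equation}
For smooth $\bar v$ and $\chi$,
\begin{equation}\label{twoscale}
\begin{split}
\nabla\cdot a\nabla(\bar v+\chi\phi_j\partial_j\bar v)
=\nabla\cdot\big(&\bar a\nabla\bar v+(1-\chi)(a-\bar a)\nabla\bar v\\
&+(\phi_ja-\sigma_j)\nabla(\chi\partial_j\bar v)\big).
\end{split}
\end{equation}

\subsection{The Lipschitz estimate}
For $d\ge3$ the next lemma is contained in \cite[Section~2.3]{BFJR2}; see also \cite{GNO,FR} and \cite[Theorem~1.1]{WX}. To cover $d=2$ with stretched exponential moments we include the proof, which follows the method of \cite{AL,AS}.

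\begin{lemma}\label{lem:lip}
Let $D=L\OO$ with $L\ge1$ and $\OO$ a bounded $C^{1,1}$ domain, or let $D\in\{\Hd,\R^d\}$ and $L=\infty$. There is a random field $\CC\preceq1$ with the following property. If $x\in\overline D$, $R\le cL$, and $v$ is $a$-harmonic in $D\cap B_R(x)$ and vanishes on $\partial D\cap B_R(x)$, then
\[
|\nabla v(x)|\le\CC(x)\Big(\fint_{D\cap B_R(x)}|\nabla v|^2\Big)^{\frac12}.
\]
\end{lemma}

\begin{proof}
First let $x=0\in\partial D$, with inner normal $\nu$. Put $D_r=D\cap B_r$ and $[u]_r=r^{-1}(\fint_{D_r}|u|^2)^{1/2}$. Normalize $(\phi,\sigma)(0)=0$ and let $\delta_r=[(\phi,\sigma)]_r$. Summing \eqref{corr} over dyadic radii gives $\CC_0:=1+\sup_{r\ge1}r^{1/2}\delta_r\preceq1$.

For $r\le R/4$, let $\bar v$ be $\bar a$-harmonic in $D_r$ with $\bar v=v$ on $\partial D_r$. The domains $r^{-1}D_r$ are uniformly Lipschitz. So the estimates of Meyers and Caccioppoli give $(\fint_{D_r}|\nabla\bar v|^p)^{1/p}\lesssim[v]_{4r}$ for some $p>2$. Let $\chi$ vanish within distance $sr$ of $\partial D_r$ and equal $1$ beyond distance $2sr$. By \eqref{twoscale}, the energy estimate for $v-\bar v-\chi\phi_j\partial_j\bar v$, and interior estimates for $\bar v$,
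\[
[v-\bar v]_r\lesssim\big(s^{\frac12-\frac1p}+s^{-1-\frac d2}\delta_r\big)[v]_{4r}.
\]
If $\delta_r\le1$, optimizing $s$ gives $[v-\bar v]_r\lesssim\delta_r^m[v]_{4r}$ for some $m>0$.

Let $\mathrm{Ex}(r)=\min_{b\in\R}[v-b\,\nu\cdot y]_r$, attained at $b_r$. We apply the boundary $C^{1,1/2}$ estimate to $\bar v-b_r\nu\cdot y$. Its boundary values on $\partial D\cap B_r$ have scaled $C^{1,1}$ norm $\lesssim|b_r|r/L$, and its gradient at $0$ is normal. For a small fixed $\vartheta\le\frac14$ we obtain
\[
\mathrm{Ex}(\vartheta r)\le\tfrac12\mathrm{Ex}(r)+C(\delta_r^m+r/L)[v]_{4r}.
\]
Moreover, $|b_{\vartheta r}-b_r|\lesssim\mathrm{Ex}(r)$ and $[v]_r\lesssim\mathrm{Ex}(r)+|b_r|$.

Let $r_*=C_1\CC_0^2$, and let $M$ be the maximum of $[v]_r$ over the radii $r=\vartheta^kR/4\ge r_*$. Summing the above inequalities over these radii gives
\[
M\lesssim[v]_R+\big(C_1^{-m/2}+R/L\big)\big([v]_R+M\big).
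\]
For $C_1$ large and $c$ small we conclude that $M\lesssim[v]_R$. By the inequalities of Caccioppoli and Poincar\'e,
\[
\fint_{D_r}|\nabla v|^2\lesssim\fint_{D_R}|\nabla v|^2\qquad\text{for }r_*\le r\le R .
\]
This extends to all $r\le R$ with a constant $\preceq1$: we lose a factor $r_*^d$ down to $r=1$, and use Schauder theory below that scale.

The same proof, with general affine functions, applies to balls contained in $D$. For a general point $x$, we apply the interior estimate up to the scale $\dist(x,\partial D)$, and then the boundary estimate at the nearest boundary point.
\end{proof}

With Caccioppoli's inequality, the lemma implies for $a$- or $a^*$-harmonic $v$ that
\begin{equation}\label{interior}
v\preceq A\ \text{ on }B_s(x)\quad\Longrightarrow\quad\nabla v(x)\preceq A/s .
\end{equation}

\subsection{Green's function and Poisson kernel}
Let $G$ be the Dirichlet Green's function of $-\nabla\cdot a\nabla$ in $D=L\OO$ or $D=\Hd$. The following consequences of Lemma~\ref{lem:lip} are standard; compare \cite[Appendix~A]{BFJR}.

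Let $v$ be the finite energy solution of $-\nabla\cdot a\nabla v=\nabla\cdot f$ with zero boundary values. If $f$ vanishes near $x$, then
\begin{equation}\label{kernel}
\nabla v(x)=-\int_D\nabla_x\nabla_yG(x,y)f(y)\,dy,\qquad\nabla_x\nabla_yG(x,y)\preceq|x-y|^{-d}.
\end{equation}
Indeed, let $s=c|x-y|$. For $f$ supported in $B_s(y)$, the energy estimate and the lemma give $|\nabla v(x)|\lesssim\CC(x)s^{-d/2}\|f\|_{L^2}$. By duality this bounds the kernel in $L^2(D\cap B_s(y))$, and the lemma for $a^*$ gives the pointwise bound. By approximation and Schauder theory, the formula remains valid if $f$ is Lipschitz near $x\in D$ with $f(x)=0$.

Now let $d\ge3$ and let $D$ be bounded. Then
\begin{equation}\label{green}
\begin{gathered}
0\le G(x,y)\lesssim|x-y|^{2-d},\\
\frac{G(x,y)}{\rho(y)}+|\nabla_yG(x,y)|\preceq\min\big\{|x-y|^{1-d},\ \rho(x)|x-y|^{-d}\big\}.
\end{gathered}
\end{equation}
The first line is from \cite{GW}. Caccioppoli's inequality and the lemma give $\nabla_yG\preceq|x-y|^{1-d}$. Integrating from the boundary when $\rho(y)\le|x-y|/2$ gives $G\preceq\rho(y)|x-y|^{1-d}$. In the same way $G\preceq\rho(x)|x-y|^{1-d}$, and repeating both steps from this bound completes the proof.

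In particular, the Poisson kernel $P$ satisfies, for $0\le m\le\frac12$,
\begin{equation}\label{poisson}
P(x,y)\preceq\frac{\rho(x)}{|x-y|^d},\qquad\int_{\partial D}\frac{\rho(x)}{|x-y|^d}\,|x-y|^m\,dS(y)\lesssim\rho(x)^m .
\end{equation}

\end{document}
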